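# Short proofs for the minimum number of cliques in a $K_s$-saturated graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborti and Loh proved that, for large $n$, the join of $K_{s-2}$ with an independent set has the fewest copies of $K_r$ among $n$-vertex $K_s$-saturated graphs, and that every other such graph has linearly many more. We prove their full theorem by one short lemma and one double count, with an explicit threshold and a better stability constant. A second, elementary argument determines the minimum and the unique extremal graph for every $n$, which solves a problem from their paper.

## 1. Introduction

A graph is *$K_s$-saturated* if it contains no $K_s$ but adding any missing edge creates one. A *$j$-clique* is a set of $j$ pairwise adjacent vertices. Let $k_r(G)$ be the number of $r$-cliques of $G$, and let $\operatorname{sat}(n,K_r,K_s)$ be its minimum over $n$-vertex $K_s$-saturated graphs.

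Fix $s>r\ge2$ and put
$$t=s-2,\qquad b=\binom{t}{r-1}.$$
Let $E_n$ be the join of a $t$-clique with an independent set of size $n-t$. This graph is $K_s$-saturated. Since $\binom tr\le tb$,
$$k_r(E_n)=\binom tr+(n-t)b\le bn. \tag{1}$$

### Previous results

Erdős, Hajnal and Moon [3] proved that $E_n$ is the unique minimizer for $r=2$. Kritschgau, Methuku, Tait and Timmons [5] proved the same for $(r,s)=(3,4)$ and $n\ge7$. They also determined $\operatorname{sat}(n,K_r,K_s)$ up to a factor of about $r-1$, and conjectured that $E_n$ is optimal in general. The main theorem of Chakraborti and Loh confirms this for large $n$, with stability.

**Theorem A** ([1, Theorem 1.3]). *For all $s>r\ge2$ there are $n_{r,s}$ and $c_{r,s}>0$ such that, for $n\ge n_{r,s}$,*
$$\operatorname{sat}(n,K_r,K_s)=(n-s+2)\binom{s-2}{r-1}+\binom{s-2}{r},$$
*and $E_n$ is the only $n$-vertex $K_s$-saturated graph with at most $\operatorname{sat}(n,K_r,K_s)+c_{r,s}n$ copies of $K_r$.*

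The proof in [1], which gives $c_{r,s}=1/(4r^2)$, is the only one I know of. It splits the edges into two classes and uses a degree cut-off at $n^{1/3}$ to obtain an asymptotic bound. It then recovers the exact structure through further lemmas. Determining the value for all $n$ is posed as Problem 10.1 of [1].

Call $G$ *$K_s$-semisaturated* if adding any missing edge creates a new $K_s$, where $G$ may already contain $K_s$. For such graphs, [1, Section 2] gives $k_r(G)\ge bn-O(\sqrt n)$.

### What is new

The main contribution is a short proof of the following inequality.

**Theorem 1.** *Let $C=(s-1)r^2b$. If $G$ is a $K_s$-saturated graph on $n\ge s$ vertices and $G\not\cong E_n$, then*
$$k_r(G)\ge\Big(b+\frac1r\Big)(n-C).$$

For $n>2(rb+1)C$, the right side exceeds $bn+n/(2r)$. By (1), **Theorem 1 therefore implies all of Theorem A**, with $c_{r,s}=1/(2r)$ and $n_{r,s}=2(rb+1)C+1$.

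Section 2 contains the whole proof. As in [1], we count cliques having just one vertex outside a small set. The new idea is to build that set from a maximal clique of vertices that lie in few $r$-cliques. The set then has bounded size, and a single count gives the exact value, uniqueness and stability together. No edge partition or preliminary asymptotic theorem is needed.

Section 3, which is not needed for Theorem A, solves Problem 10.1 of [1], even for semisaturated graphs.

**Theorem 2.** *Every $K_s$-semisaturated graph $G$ on $n\ge s$ vertices satisfies*
$$k_r(G)\ge(n-s+2)\binom{s-2}{r-1}+\binom{s-2}{r},$$
*with equality if and only if $G\cong E_n$.*

For $n<s$ the only semisaturated graph is $K_n$, so this settles every $n$.

Neither proof relies on an outside result. We write $S+v$ for $S\cup\{v\}$. In a saturated or semisaturated graph, any two nonadjacent vertices have a $t$-clique in their common neighbourhood. We call it a *witness* for the pair.

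## 2. The short proof

The following lemma appears, for $n\ge 2s-2$ and with a longer proof, in [5, Section 3.1].

**Lemma 3.** *If some vertex $v$ of an $n$-vertex $K_s$-saturated graph $G$ lies in exactly one $(t+1)$-clique, then $G\cong E_n$.*

*Proof.* Let $S+v$ be that clique, and let $I$ be the set of common neighbours of $S$. The set $I$ is independent because $G$ has no $K_{t+2}$. It contains $v$. It also contains every non-neighbour $w$ of $v$, since $S$ is the only possible witness for $v,w$. So $v$ is adjacent to all vertices outside $I$, and hence $S$ is the only $t$-clique disjoint from $I$.

Suppose that $u\notin S\cup I$. Then $u$ has a non-neighbour in $S$, so $u$ lies in a $(t+1)$-clique. That clique has at most one vertex in $I$. Thus $u$ lies in a $t$-clique disjoint from $I$, a contradiction. Hence $V(G)=S\cup I$ and $G\cong E_n$. ∎

*Proof of Theorem 1.* Call a vertex *light* if it lies in at most $rb$ copies of $K_r$. Let $Q$ be a maximal clique among the light vertices (empty if there are none). Let $X$ be the union of $Q$ and all $r$-cliques meeting $Q$. Since $|Q|\le s-1$,
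$$|X|\le(s-1)\big(1+(r-1)rb\big)\le C.$$

Let each $r$-clique not contained in $X$ divide one unit of weight equally among its vertices outside $X$. Each share is at least $1/r$. It suffices to show that every $v\notin X$ receives at least $b+1/r$.

If $v$ is not light, it receives at least $(rb+1)/r=b+1/r$.

If $v$ is light, then by maximality of $Q$ it has a non-neighbour $q\in Q$. Let $S$ be a witness for $v,q$. The clique $S+q$ has at least $r$ vertices, so $S\subseteq X$. Therefore each of the $b$ copies of $K_r$ in $S+v$ that contain $v$ gives its whole unit to $v$. By Lemma 3, $v$ lies in a second $(t+1)$-clique, and hence in an $r$-clique not contained in $S+v$. This gives $v$ at least $1/r$ more. ∎

This completes the proof of Theorem A.

## 3. The exact result for every $n$

For a family $\mathcal A$ of sets, let $V(\mathcal A)$ be its union. A family $\mathcal F$ of $(t+1)$-sets is *sparse* if
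$$|V(\mathcal A)|\ge|\mathcal A|+t\qquad\text{for every nonempty }\mathcal A\subseteq\mathcal F.$$
A nonempty subfamily attaining equality is *tight*. For $t=1$, sparse families are forests and tight subfamilies are subtrees.

We find a sparse family of $n-t$ cliques in $G$, and then count the $r$-subsets of its members.

Several ingredients have precedents. The sparsity condition and Lemma 4 are standard in the theory of count matroids (compare [6]). Maximal tight subfamilies play a role like that of the triangle clusters in [5]. The summation over links in Lemma 7 is the McMullen–Perles–Walkup device from the lower bound theorem for polytopes (see [4]). For saturated graphs and $r=s-1$, the inequality of Theorem 2 can also be obtained from Chvátal's linear algebra argument for $\alpha$-critical graphs [2].

### 3.1. A large sparse family

**Lemma 4.** *Let $\mathcal A,\mathcal B$ be tight subfamilies of a sparse family, with $|V(\mathcal A)\cap V(\mathcal B)|\ge t$. Then $\mathcal A\cup\mathcal B$ is tight, and $\mathcal A\cap\mathcal B$ is tight or empty.*

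*Proof.* We have
$$|V(\mathcal A)\cup V(\mathcal B)|\ge|\mathcal A\cup\mathcal B|+t,\qquad |V(\mathcal A)\cap V(\mathcal B)|\ge|\mathcal A\cap\mathcal B|+t.$$
Both follow from sparsity, except that the second is the hypothesis when $\mathcal A\cap\mathcal B=\emptyset$. The left sides sum to $|\mathcal A|+|\mathcal B|+2t$, and so do the right sides. Hence both are equalities. Since $V(\mathcal A\cap\mathcal B)\subseteq V(\mathcal A)\cap V(\mathcal B)$, the lemma follows. ∎

From now on, $G$ is $K_s$-semisaturated with $n\ge s$ vertices. Whether or not it is complete, it contains a $(t+1)$-clique. Call two $(t+1)$-cliques *joined* if they share exactly $t$ vertices.

**Lemma 5.** *Let $X_1,\dots,X_k\subseteq V(G)$ each contain a $(t+1)$-clique. Suppose that every two joined cliques lie in a common $X_i$. Then*
$$\sum_{i=1}^k(|X_i|-t)\ge n-t+k-1.$$

*Proof.* Choose a $(t+1)$-clique $F_i\subseteq X_i$ for each $i$, and put
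$$Y=V(G)\setminus\bigcup_i(X_i\setminus F_i).$$
Then $Y\cap X_i\subseteq F_i$ for every $i$.

Two nonadjacent vertices, together with a witness, form two joined cliques. They therefore lie in a common $X_i$ and cannot both belong to $Y$. So $Y$ is a clique.

A $(t+2)$-clique is also a union of two joined cliques, so it lies in some $X_i$ and cannot be contained in $Y$. Hence $|Y|\le t+1$, which gives
$$n\le t+1+\sum_i(|X_i|-t-1). \qquad ∎$$

**Lemma 6.** *$G$ has a sparse family of $n-t$ cliques of size $t+1$.*

*Proof.* Let $\mathcal F$ be a maximal sparse family of $(t+1)$-cliques. Let $\mathcal A_1,\dots,\mathcal A_k$ be its maximal tight subfamilies, and put $X_i=V(\mathcal A_i)$. By Lemma 4,
$$|X_i\cap X_j|<t\qquad(i\ne j). \tag{2}$$
One-member subfamilies are tight, so $k\ge1$ and the $\mathcal A_i$ partition $\mathcal F$.

Every $(t+1)$-clique $K$ lies in some $X_i$. This is clear if $K\in\mathcal F$. Otherwise, maximality of $\mathcal F$ gives a nonempty $\mathcal A\subseteq\mathcal F$ with $|V(\mathcal A)\cup K|\le|\mathcal A|+t$. Then $\mathcal A$ is tight and $K\subseteq V(\mathcal A)$, as required.

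By (2), two joined cliques lie in the same $X_i$. Lemma 5 now gives
$$|\mathcal F|=\sum_i(|X_i|-t)\ge n-t.$$
Sparsity gives the reverse inequality. ∎

### 3.2. Counting subsets

Let $f_r(\mathcal F)$ be the number of $r$-sets contained in some member of $\mathcal F$. For $v\in V(\mathcal F)$, let $\mathcal F_v=\{F\in\mathcal F:v\in F\}$. In the next lemma, $r$ and $t$ are allowed to vary.

**Lemma 7.** *Let $1\le r\le t+1$, and let $\mathcal F$ be a sparse family of $m\ge1$ sets of size $t+1$. Then*
$$f_r(\mathcal F)\ge\binom tr+m\binom t{r-1}.$$
*If equality holds and $r\le t$, then $\mathcal F$ is tight. If in addition $r\ge2$, then every $\mathcal F_v$ is tight.*

*Proof.* We use induction on $r$. For $r=1$ the statements follow from the definitions.

Let $r\ge2$. Each *link* $\mathcal L_v=\{F\setminus\{v\}:F\in\mathcal F_v\}$ is sparse, with $t-1$ in place of $t$. Moreover $|V(\mathcal F)|\ge m+t$ and $\sum_v|\mathcal L_v|=(t+1)m$. By induction,
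$$
\begin{aligned}
r f_r(\mathcal F)=\sum_{v\in V(\mathcal F)}f_{r-1}(\mathcal L_v)
&\ge(m+t)\binom{t-1}{r-1}+(t+1)m\binom{t-1}{r-2}\\
&=r\binom tr+rm\binom t{r-1}.
\end{aligned}
$$
The last step uses Pascal's rule and the identity $t\binom{t-1}{j-1}=j\binom tj$ for $j=r-1$ and $j=r$.

If $r\le t$, then $\binom{t-1}{r-1}>0$, so equality forces $|V(\mathcal F)|=m+t$. It also forces equality for every link. By induction each $\mathcal L_v$ is tight, and hence so is each $\mathcal F_v$. ∎

### 3.3. Proof of Theorem 2

Take $\mathcal F$ from Lemma 6. It is tight and covers all $n$ vertices. By Lemma 7,
$$k_r(G)\ge f_r(\mathcal F)\ge\binom tr+(n-t)b,$$
which is the required inequality. By (1), $E_n$ attains it.

Now suppose that $G$ attains equality. Then equality holds in Lemma 7, and
$$\text{every $r$-clique of $G$ lies in a member of }\mathcal F. \tag{3}$$

**Claim.** *$\mathcal F$ is connected under the relation of being joined.*

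*Case $r=t+1$.* By (3), $\mathcal F$ contains all $(t+1)$-cliques. Let $\mathcal C_1,\dots,\mathcal C_k$ be its components. Each can be listed so that every member after the first adds at most one vertex. Hence $|V(\mathcal C_i)|-t\le|\mathcal C_i|$. Lemma 5, applied to the sets $V(\mathcal C_i)$, gives $n-t\ge n-t+k-1$. So $k=1$.

*Case $r\le t$.* Suppose that $\mathcal F$ splits into nonempty parts $\mathcal A,\mathcal B$ with no joined pair between them. Choose $A\in\mathcal A$ and $B\in\mathcal B$ with $T=A\cap B$ as large as possible. Then $|T|<t$. Let $\mathcal A'$ and $\mathcal B'$ consist of the members of $\mathcal A$ and $\mathcal B$, respectively, that contain $T$.

The family $\mathcal A'\cup\mathcal B'$ is tight. Indeed, if $T=\emptyset$ it is $\mathcal F$. Otherwise it is the nonempty intersection $\bigcap_{v\in T}\mathcal F_v$, which is tight by Lemmas 7 and 4.

On the other hand, maximality of $T$ gives $V(\mathcal A')\cap V(\mathcal B')=T$. By sparsity,
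$$|V(\mathcal A'\cup\mathcal B')|\ge|\mathcal A'|+|\mathcal B'|+2t-|T|>|\mathcal A'\cup\mathcal B'|+t.$$
This contradiction proves the claim.

List $\mathcal F$ as $F_1,\dots,F_{n-t}$ so that each member after the first is joined to an earlier one. Since $\mathcal F$ covers $n$ vertices, each member after the first adds exactly one new vertex. Colour $F_1$ with $t+1$ distinct colours, and give each new vertex the colour missing from the member that introduces it.

Within every member of $\mathcal F$, the colours are now distinct. By (3), any two vertices of a $(t+2)$-clique would lie in a common member and so have different colours. There are only $t+1$ colours, so $G$ has no $K_s$ and is therefore $K_s$-saturated.

The last new vertex $v$ lies in no member of $\mathcal F$ other than $F_{n-t}$. By (3), every $r$-clique containing $v$ lies in $F_{n-t}$. Hence $F_{n-t}$ is the only $(t+1)$-clique containing $v$, and Lemma 3 gives $G\cong E_n$. ∎

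## References

[1] D. Chakraborti and P.-S. Loh, Minimizing the numbers of cliques and cycles of fixed size in an $F$-saturated graph, *European J. Combin.* 90 (2020), 103185.

[2] V. Chvátal, On certain polytopes associated with graphs, *J. Combin. Theory Ser. B* 18 (1975), 138–154.

[3] P. Erdős, A. Hajnal and J. W. Moon, A problem in graph theory, *Amer. Math. Monthly* 71 (1964), 1107–1110.

[4] G. Kalai, Rigidity and the lower bound theorem 1, *Invent. Math.* 88 (1987), 125–151.

[5] J. Kritschgau, A. Methuku, M. Tait and C. Timmons, Few $H$ copies in $F$-saturated graphs, *J. Graph Theory* 94 (2020), 320–348; arXiv:1810.00939.

[6] W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, *Discrete Comput. Geom.* 4 (1989), 75–95.
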